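\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\NN}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Reflexivity of automorphism and isometry groups]{Reflexivity of the automorphism and isometry groups of compact perturbations of von Neumann algebras}
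\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47B49, 46L40. Secondary 46L10}
\keywords{Topological reflexivity, algebraic reflexivity, automorphism group, isometry group, standard $C^*$-algebra, essential commutant}

\begin{abstract}
We determine all von Neumann algebras $\M$ on a separable Hilbert space $\H$ for which the isometry group of $\C(\H)+\M$ is topologically reflexive. For atomic $\M$ the same criterion applies to the groups of *-automorphisms and Jordan automorphisms and, if $\M$ is not finite, to the automorphism group. We also prove that the automorphism and isometry groups of every $C^*$-algebra between $\C(\H)$ and $\B(\H)$ are algebraically reflexive, and that they are topologically nonreflexive whenever the algebra is separable. This solves one problem of Moln\'ar, and solves another apart from one case, which we reduce to a question on matrices.
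\end{abstract}

\maketitle

\section{Introduction and Statements of the Results}

Let $\E$ be a set of bounded linear operators on a Banach space. A bounded linear operator $\Phi$ belongs to $\E$ locally if $\Phi x\in\E x$ for each vector $x$, and approximately locally if $\Phi x$ always lies in the norm closure of $\E x$. One calls $\E$ algebraically reflexive if it contains all operators of the first kind, and topologically reflexive if it contains all those of the second kind.

For maps on operator algebras the subject goes back to Kadison \cite{Kad} and to Larson and Sourour \cite{LaSo}. Throughout, $\H$ is a separable infinite dimensional complex Hilbert space and $\C(\H)$ is the ideal of compact operators. A $C^*$-subalgebra of $\B(\H)$ is standard if it contains $\C(\H)$. Isometries are linear, and (Jordan) automorphisms need not preserve adjoints. The automorphism group of $\B(\H)$ is algebraically reflexive by \cite{BrSe}. The automorphism and isometry groups are topologically reflexive for $\B(\H)$ by \cite{BaMo, Mol1}, and for $\ell_\infty(\NN,\B(\H))$ by \cite{Mol3}.

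Given an orthogonal decomposition $\H=\bigoplus_i\H_i$, let $\B(\{\H_i\})$ be the algebra of all block diagonal operators. The main theorem of Moln\'ar's paper \cite{Mol2} says that both groups of $\C(\H)+\B(\{\H_i\})$ are topologically reflexive if there are finitely many blocks. He noted that this fails for infinitely many blocks of bounded dimension. For general decompositions he left open both topological and algebraic reflexivity \cite[Problems 3.1 and 3.3]{Mol2}.

We replace $\B(\{\H_i\})$ by an arbitrary von Neumann algebra. The symbol $\sim$ stands for Murray--von Neumann equivalence.

\begin{theorem}\label{T1}
Let $\M$ be a von Neumann algebra on $\H$. The isometry group of $\C(\H)+\M$ is topologically reflexive if and only if the following conditions hold:
\begin{itemize}
\item[(i)] the commutant $\M'$ is a finite von Neumann algebra;
\item[(ii)] for each $d\in\NN$, only finitely many central projections of $\M$ have rank $d$;
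\item[(iii)] the type I part of $\M$ is a direct sum of factors;
\item[(iv)] every unital *-endomorphism $\theta$ of the type II part of $\M$ such that $\theta(P)\sim P$ for all projections $P$ is surjective.
\end{itemize}
\end{theorem}

For a $\mathrm{II}_1$ factor, (iv) says that it is not isomorphic to a proper subfactor. This fails for the hyperfinite factor and holds for the factor in \cite[Theorem D]{PoVa}. If $\M$ is atomic, that is, a direct sum of type I factors, only (i) and (ii) remain, and we can treat the other groups too.

\begin{theorem}\label{T2}
Let $\M$ be atomic. For each of the following groups of $\C(\H)+\M$, topological reflexivity is equivalent to {\rm(i)} and {\rm(ii)} together: the group of *-automorphisms, the group of Jordan automorphisms and, provided that $\M$ is not finite, the automorphism group.
\end{theorem}

\begin{corollary}\label{C3}
Let $\A=\C(\H)+\B(\{\H_i\})$, with any number of blocks. If some positive integer occurs infinitely often among the numbers $\dim\H_i$, then the isometry, *-automorphism, Jordan automorphism and automorphism groups of $\A$ are topologically nonreflexive. Otherwise the first three are topologically reflexive, and so is the fourth if some $\H_i$ is infinite dimensional.
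\end{corollary}

One case of \cite[Problem 3.1]{Mol2} is not decided here: that of the automorphism group when the dimensions are finite and tend to infinity. In Section 3 we show that the answer does not depend on the dimensions and reduce it to a single question on matrices.

Algebraic reflexivity was proved in \cite[Theorem 1.2]{Mol2} for extensions of $\C(\H)$ by separable commutative $C^*$-algebras. In fact no hypothesis on the algebra is needed. In particular, \cite[Problem 3.3]{Mol2} has an affirmative answer.

\begin{theorem}\label{T4}
The automorphism group and the isometry group of every standard $C^*$-algebra on $\H$ are algebraically reflexive.
\end{theorem}

The last result, a consequence of Voiculescu's theorem, extends \cite[Theorem 1.3]{Mol2} from extensions of $\C(\H)$ by $C(\mathbb T)$ to all separable algebras.

\begin{theorem}\label{T5}
On every separable standard $C^*$-algebra some sequence of *-automorphisms has a nonsurjective pointwise limit. Hence neither the automorphism group nor the isometry group is topologically reflexive.
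\end{theorem}

\section{Proofs}

We denote by $\pi$ the quotient map onto the Calkin algebra and write $X\equiv Y$ if $X-Y$ is compact. The operator $x\ot y$ is $z\mapsto\la z,y\ra x$. The map $A\mapsto A^\natural$ is either the identity or the transposition $A\mapsto A^{tr}$ in an orthonormal basis. Jordan homomorphisms are understood to be bounded. They preserve the products $ABA$ and the orthogonality of idempotents. On a $C^*$-algebra their kernels are associative ideals \cite{CiYo}.

The following is \cite[Proposition 2.1]{Mol2}, combined with \cite{PaSi} for isometries of nonunital algebras.

\begin{proposition}\label{forms}
Every Jordan automorphism of a standard $C^*$-algebra has the form $A\mapsto RA^\natural R^{-1}$ with $R\in\B(\H)$ invertible. Every surjective isometry has the form $A\mapsto UA^\natural V$ with $U,V\in\B(\H)$ unitary.
\end{proposition}

As in \cite{Mol2}, we first look at the compact operators.

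\begin{lemma}\label{compact}
Let $\Phi$ be an approximately local Jordan automorphism [surjective isometry] of a standard $C^*$-algebra. Then
\[
\Phi(K)=TK^\natural S\qquad(K\in\C(\H)),
\]
where $T,S\in\B(\H)$ and $ST=I$ [$T$ and $S^*$ are isometries].
\end{lemma}

\begin{proof}
By Proposition \ref{forms}, $\Phi$ does not increase rank, and it sends projections of rank two to operators of rank two. A linear map on the finite rank operators with these properties is, possibly after composition with the transposition, of the form $x\ot y\mapsto Tx\ot Ry$ with linear $T,R$ \cite{Hou}. Here $T,R$ are bounded because $\Phi$ is. Put $S=R^*$. In the first case $\Phi$ preserves the trace of rank-one operators, so $ST=I$. In the second case $\|Tx\|\,\|Ry\|=\|x\|\,\|y\|$, and we rescale $T$ and $R$.
\end{proof}

Our main tool is the theorem of Johnson, Parrott and Popa \cite{JoPa, Pop}:
\begin{itemize}
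\item[(JPP)] \emph{An operator commuting modulo $\C(\H)$ with every element of a von Neumann algebra $\N$ belongs to $\N'+\C(\H)$.}
\end{itemize}
Applied to the algebra $\{X\oplus\theta(X):X\in\N\}$, it gives the following variant. If $\theta$ is a normal unital *-representation of $\N$ and $\theta(X)W_0\equiv W_0X$ for all $X\in\N$, then there is $W\equiv W_0$ with $\theta(X)W=WX$ for all $X\in\N$.

Until Theorems \ref{T1} and \ref{T2} are proved, let $\A=\C(\H)+\M$. Let $\G$ be the group of unitary and antiunitary operators $U$ with $U\A U^{-1}=\A$. By (JPP) they normalize $\C(\H)+\M'$ as well. Projections of $\pi(\A)$ lift to projections of $\M$. By Dixmier's approximation theorem the center of $\pi(\A)$ is the image of the center of $\M$, so central projections lift to central projections.

Among self-adjoint operators, finiteness of the spectrum survives finite rank perturbations. Hence the self-adjoint elements with finite spectrum are dense in the self-adjoint part of $\A$, and the elements $A$ for which $|A|$ has finite spectrum are dense in $\A$.

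\begin{lemma}\label{jordan}
Let $\Phi$ be an approximately local Jordan automorphism of $\A$, or a unital approximately local surjective isometry. Then $\Phi$ is a unital Jordan homomorphism, *-preserving in the second case. For every projection $P\in\A$ there is $U\in\G$ such that
\begin{equation}\label{sim}
\Phi(P)\ \text{is similar in $\A$ to}\ UPU^{-1}.
\end{equation}
If no transposition occurs in Lemma \ref{compact}, then $ST=I$, in the second case $S=T^*$, and
\begin{equation}\label{inter}
\Phi(A)T=TA,\qquad S\Phi(A)=AS\qquad(A\in\A).
\end{equation}
\end{lemma}

\begin{proof}
In the second case $\Phi$ is a unital contraction, hence positive. So $\Phi(P)$ is a positive partial isometry, and $\Phi(P)=\Phi(P)^*\Phi(P)$ is a limit of images of $P$ under Jordan *-automorphisms. Thus in both cases $\Phi(P)$ is an idempotent. Since close idempotents are similar, it is similar in $\A$ to $J(P)$ for some Jordan automorphism $J$.

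Two idempotents with idempotent sum are orthogonal. Therefore $\Phi(A^2)=\Phi(A)^2$ for self-adjoint $A$ with finite spectrum, and by density and polarization for all $A$.

We have $J(P)=RPR^{-1}$, where $R$ is linear or conjugate-linear and normalizes $\A$. The next step is Gardner's \cite{Gar}. The operator $R^*R$ also normalizes $\A$, and conjugation by it is an operator on $\B(\H)$ with spectrum in $(0,\infty)$. The real powers of this operator are limits of polynomials in it, so every $|R|^t$ normalizes $\A$. Thus $U=R|R|^{-1}\in\G$. The path of idempotents $U|R|^tP|R|^{-t}U^{-1}$ in $\A$ gives \eqref{sim}.

Now let $\Phi(K)=TKS$ on $\C(\H)$. In the second case the positivity of $Tx\ot S^*x$ gives $S=T^*$, so $ST=I$ in both cases. From $\Phi(KAK)=\Phi(K)\Phi(A)\Phi(K)$ we get $S\Phi(A)T=A$. The identity for $\Phi(AK+KA)$ reads
\[
(\Phi(A)T-TA)KS+TK(S\Phi(A)-AS)=0 .
\]
Multiplying by $T$ on the right, or by $S$ on the left, we obtain \eqref{inter}.
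\end{proof}

We turn to sufficiency and assume (i)--(iii). Then $I=E_1+E_2+E_3$ with central projections $E_j$, where $E_1\M$ is a direct sum of finite type I factors, $E_2\M$ is a direct sum of infinite type I factors, and $E_3\M$ is of type II. By (i) all these type I factors act with finite multiplicity. Let $Z_i$ be the minimal central projections under $E_1$, let $d_i=\rank Z_i$, and let $F_d$ be the sum of those $Z_i$ for which $d_i=d$. By (ii) each $F_d$ has finite rank. Let $\D$ be the von Neumann algebra on $E_1\H$ generated by the $F_d$.

For abelian $\M'$ the isomorphisms of $\A$ were studied by Plastiras \cite{Pla} and Wagner \cite{Wag}. The assertion on $\D$ below is in the spirit of their results.

\begin{lemma}\label{center}
Let $U\in\G$. Then $UEU^{-1}\equiv E$ if $E$ is one of $E_1,E_2,E_3$ or a projection in $\D$. If $Z\le E_2$ is a minimal central projection, then $UZU^{-1}\equiv\tilde Z$ for a minimal central projection $\tilde Z\le E_2$ with $\dim\tilde Z\M'=\dim Z\M'$.
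\end{lemma}

\begin{proof}
Call a $C^*$-algebra small if it has no uncountable orthogonal family of nonzero projections. If a von Neumann algebra contains an infinite orthogonal sequence of nonzero finite rank projections, then its image under $\pi$ is not small: sum over the members of an uncountable almost disjoint family of subsets of $\NN$. On the other hand, $\pi$ is faithful on the small algebras $E_3\M$ and $(E_2+E_3)\M'$. So, modulo compact operators, $E_3$ is the largest central projection $E$ with $\pi(E\M)$ small, and $E_2+E_3$ is the largest one with $\pi(E\M')$ small. Hence $UE_jU^{-1}\equiv E_j$. In particular $U$ induces a real-linear automorphism of $\pi(E_2\M')\cong E_2\M'$, and this gives the last assertion.

It remains to treat $\D$, and we may suppose that $i$ runs through $\NN$. For $\Delta\subset\NN$ put $Z_\Delta=\sum_{i\in\Delta}Z_i$ and
\[
L(\Delta)=UZ_\Delta U^{-1}-\mathbb E(UZ_\Delta U^{-1}),\qquad\text{where }\ \mathbb E(X)=\sum_i d_i^{-1}\tr(Z_iX)Z_i .
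\]
The operator $UZ_\Delta U^{-1}$ is a compact perturbation of some $Z_{\Delta'}$, and $\mathbb E$ preserves compactness. So $L(\Delta)$ is compact. Moreover, $L$ is countably additive in the strong topology.

Given $\eps>0$, there is $n$ with $\|L(\Delta)\|\le\eps$ for all $\Delta\subset[n,\infty)$. Otherwise we find disjoint finite sets $\Delta_k$ and unit eigenvectors $x_k$ of $L(\Delta_k)$ with eigenvalues of modulus greater than $\eps$. As $L(\Delta_k)\to0$ strongly, $x_k\to0$ weakly. Passing to a subsequence we arrange that $\sum_{l\ne k}|\la L(\Delta_l)x_k,x_k\ra|<\eps/2$ for all $k$. Then $|\la L(\bigcup_l\Delta_l)x_k,x_k\ra|>\eps/2$ for all $k$, contradicting compactness.

Write $P\approx Q$ for $\|P-Q\|\le1/10$. By the above and spectral theory, there is $n$ such that for $\Delta\subset[n,\infty)$ each of $UZ_\Delta U^{-1}$ and $U^{-1}Z_\Delta U$ is $\approx$ a projection of the form $Z_{\Delta'}$. For $j\ge n$ let $U^{-1}Z_jU\approx Z_{\Gamma_j}$. Then $\sum_{i\in\Gamma_j}d_i=d_j$. Since $Z_j\to0$ strongly, $\Gamma_j\subset[n,\infty)$ for large $j$. For such $j$ and $i\in\Gamma_j$, let $UZ_iU^{-1}\approx Z_{\Delta'}$. Then $\|Z_{\Delta'}(I-Z_j)\|\le1/5$, so $\Delta'=\{j\}$ and $d_i=d_j$. Thus $\Gamma_j$ is a singleton $\{\sigma(j)\}$, and $d_{\sigma(j)}=d_j$.

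Finally, let $Z_\Delta\in\D$, put $\Delta_0=\Delta\cap[n,\infty)$, and let $UZ_{\Delta_0}U^{-1}\approx Z_{\Delta'}$. For large $j$ the norms of $Z_jZ_{\Delta'}$ and $Z_{\sigma(j)}Z_{\Delta_0}$ differ by at most $1/5$. Hence
\[
j\in\Delta'\iff\sigma(j)\in\Delta\iff j\in\Delta .
\]
So the central projections $\pi(UZ_\Delta U^{-1})$ and $\pi(Z_\Delta)$ are at distance at most $1/10$, and they coincide.
\end{proof}

For Propositions \ref{typeI} and \ref{typeII}, fix $\Phi$ as in Lemma \ref{jordan} with no transposition. If $E$ is a central projection, \eqref{sim} gives $\Phi(E)\equiv UEU^{-1}$ for some $U\in\G$. By Lemma \ref{center} and \eqref{inter}, $T$ and $S$ commute modulo $\C(\H)$ with the $E_j$ and with $\D$. Let $T_j,S_j$ be their compressions to $E_j\H$. Then $T\equiv\sum T_j$, $S\equiv\sum S_j$ and $S_jT_j\equiv E_j$. Our aim is to prove that
\begin{equation}\label{aim}
T_jS_j\equiv E_j\quad\text{and}\quad\pi(T_j)\pi(E_j\M)\pi(S_j)=\pi(E_j\M).
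\end{equation}
The first relation implies the inclusion $\subset$ in the second, because by \eqref{inter} it gives $T_jXS_j\equiv E_j\Phi(X)E_j$ for $X\in E_j\M$. Also by \eqref{inter}, the idempotent $I-TS$ commutes with the range of $\Phi$. Hence
\[
\rho(A)=\Phi(A)(I-TS)=\Phi(A)-TAS
\]
is a Jordan homomorphism vanishing on $\C(\H)$.

\begin{proposition}\label{typeI}
The relations \eqref{aim} hold for $j=1,2$, and $T_1$ has index $0$.
\end{proposition}

\begin{proof}
Let $j=1$. By (JPP), $T_1\equiv\bigoplus_dT_{(d)}$ and $S_1\equiv\bigoplus_dS_{(d)}$, with summands acting on the finite dimensional spaces $F_d\H$. As $\|S_{(d)}T_{(d)}-F_d\|\to0$, the operators $T_{(d)}$ are eventually invertible and $\|T_{(d)}^{-1}-S_{(d)}\|\to0$. So $T_1S_1\equiv E_1$ and the index is $0$.

Let $L_d(X)$ be the image of $T_{(d)}XS_{(d)}$ under a conditional expectation of $\B(F_d\H)$ onto $F_d\M$. The inclusion $\subset$ in \eqref{aim} shows that $\|L_d(X_d)-T_{(d)}X_dS_{(d)}\|\to0$ for every bounded sequence $X_d\in F_d\M$. Hence for large $d$ the maps $L_d:F_d\M\to F_d\M$ are uniformly bounded below. By finite dimensionality they have uniformly bounded inverses. Given $Y=\bigoplus Y_d\in E_1\M$, put $X_d=L_d^{-1}(Y_d)$ for large $d$ and $X_d=0$ otherwise. Then $T_1(\bigoplus X_d)S_1\equiv Y$.

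Let $j=2$. We first show that $\rho(E_2)=0$ (compare \cite[Theorem 1]{Mol3}). Write the $i$th minimal central projection under $E_2$ as a sum $\sum_{k\in\NN}P_{ik}$ of minimal projections of $\M$. These have finite rank. For infinite $\Delta\subset\NN$ put
\[
P_\Delta=\sum_i\ \sum_{k\in\Delta,\ k\ge i}P_{ik}.
\]
Then $P_\Delta\sim E_2$, and $P_\Delta P_{\Delta'}\equiv0$ if $\Delta\cap\Delta'$ is finite. An uncountable almost disjoint family thus gives a bounded family of orthogonal idempotents $\rho(P_\Delta)$. Since $\H$ is separable, one of them is $0$. The kernel of $\rho$ is an ideal, so $\rho(E_2)=0$. Hence $E_2\equiv\Phi(E_2)=TE_2S\equiv T_2S_2$.

Taking commutants in the inclusion $\subset$ of \eqref{aim} and using (JPP), we obtain a homomorphism $\psi:E_2\M'\to E_2\M'$ with $\psi(Y)\equiv S_2YT_2$. It is well defined and bounded below, since $\pi$ is isometric on $E_2\M'$. For a minimal central projection $Z\le E_2$, let $\tilde Z\equiv\Phi(Z)$ be given by Lemma \ref{center}. Then $\psi(\tilde Z)=Z$, so the projections $\tilde Z$ are distinct. Moreover, $\psi$ maps $\tilde Z\M'$ onto $Z\M'$, because these have the same finite dimension.

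Given $Y\in E_2\M'$, choose $X_Z\in\tilde Z\M'$ with $\psi(X_Z)=ZY$. These operators are uniformly bounded, and their sum $X$ satisfies $Z\psi(X)=\psi(\tilde ZX)=ZY$ for every $Z$. So $\psi$ is onto. Taking commutants once more we get \eqref{aim}.
\end{proof}

Next, let $\N$ be any type II von Neumann algebra on a separable Hilbert space, with finite commutant. For a projection $P\in\N$ let $\tau(P)$ be the center-valued dimension of its range as an $\N'$-module. Regarding the center as an $L^\infty$ space, $\tau(P)$ is a function with values in $[0,\infty]$. We use the following standard facts (see \cite[V.2, V.3]{Tak}).
\begin{itemize}
\item $\tau$ extends to a faithful normal semifinite center-valued trace, and $P\sim Q$ if and only if $\tau(P)=\tau(Q)$.
\item Every function between $0$ and $\tau(P)$ is the trace of a subprojection of $P$.
\item If $\tau(P)=E/k$ with $E$ a central projection and $k\in\NN$, then $P\N P$ acts on the range of $P$ as $k$ copies of its standard representation.
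\end{itemize}
By its definition, $\tau$ is equivariant under the unitaries and antiunitaries normalizing $\N$. We fix central projections $G_k$ with sum $I$ and $\tau(G_k)\ge G_k/k$.

A Jordan *-endomorphism of $\N$ is the sum of a *-homomorphism and a *-antihomomorphism into $\N$ with orthogonal ranges \cite{Sto}. Both are normal, because every *-representation of a type II algebra on a separable Hilbert space is normal (\cite[Theorem V.5.1]{Tak}; see also \cite[Section 6]{BBFVW}). Normal endomorphisms of the center will be applied to $[0,\infty]$-valued functions by taking monotone limits.

\begin{lemma}\label{isometry}
Let $\theta$ be an injective unital *-endomorphism of $\N$ which maps the center onto itself and satisfies $\tau\circ\theta=\theta\circ\tau$. Then there is an isometry $W$ with $\theta(X)W=WX$ for all $X\in\N$.
\end{lemma}

\begin{proof}
Choose $P_k\le G_k$ with $\tau(P_k)=G_k/k$, and let $Q_k=\theta(P_k)$. Both $P_k\N P_k$ and $Q_k\N Q_k$ act as $k$ copies of their standard representations. The standard representation of a finite algebra, restricted to a von Neumann subalgebra, contains that of the subalgebra. So there is an isometry $W_k$ from the range of $P_k$ into that of $Q_k$ with $\theta(X)W_k=W_kX$ for $X\in P_k\N P_k$. The rule $Xx\mapsto\theta(X)W_kx$, where $X\in\N$ and $x=P_kx$, preserves inner products. It extends to an intertwining isometry from the range of $G_k$ into that of $\theta(G_k)$. Sum over $k$.
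\end{proof}

Direct sums of powers of an embedding, used in the next proof, are familiar from the study of one-sided fundamental groups; see the introduction of \cite{PoVa}.

\begin{lemma}\label{cohopf}
If $\N$ has the property in {\rm(iv)}, then every unital Jordan *-endomorphism $\theta$ of $\N$ with $\theta(P)\sim P$ for all projections $P$ is surjective.
\end{lemma}

\begin{proof}
For a central projection $E$ we have $\theta(E)\le E$ and $\theta(I-E)\le I-E$, so $\theta$ fixes the center. Let $\theta_1$ be the multiplicative part of $\theta$. Then $\tau\circ\theta_1$ is a normal trace, linear over the center and dominated by $\tau$. So it equals $t\tau$ for a central element $0\le t\le I$. If $t$ is a projection, then $\theta$ is multiplicative on $t\N$ and antimultiplicative on $(I-t)\N$. In that case $\theta^2$ is multiplicative, hence onto, and we are done.

Otherwise $0<t<1$ almost everywhere on some nonzero central projection $E$. The pointwise greedy expansion of $1$ in positive powers of $t$, with nonnegative integer coefficients, gives nonzero central projections $C_l\le E$ and integers $k_l\ge1$ with $\sum_lC_lt^{k_l}=E$. The traces of the projections $\theta_1^{k_l}(C_l)$ add up to $\tau(E)$. By comparison in $\N\mathbin{\bar\ot}\B(\ell_2)$, there are $V_l\in\N$ with $V_l^*V_l=\theta_1^{k_l}(C_l)$ and $\sum_lV_lV_l^*=E$. The unital *-endomorphism
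\[
X\mapsto(I-E)X+\sum_lV_l\theta_1^{k_l}(C_lX)V_l^*
\]
preserves $\tau$, so it is onto. Its range commutes with $V_1V_1^*$, which is therefore central and equal to its central support $C_1$. But then the endomorphism multiplies $\tau$ by $t^{k_1}<1$ on $C_1\N$, a contradiction.
\end{proof}

\begin{proposition}\label{typeII}
If {\rm(iv)} holds and $\Phi$ is a unital approximately local surjective isometry, then \eqref{aim} holds for $j=3$.
\end{proposition}

\begin{proof}
Let $\N=E_3\M$, acting on $E_3\H$. Neither $\N$ nor $\N'$ contains a nonzero compact operator. So $\theta(X)\equiv E_3\Phi(X)E_3$ defines a normal unital Jordan *-endomorphism $\theta$ of $\N$, and $\theta(X)T_3\equiv T_3X$.

Likewise each $U\in\G$ induces a linear or conjugate-linear *-automorphism of $\N$. By the variant of (JPP), $E_3UE_3$ is a compact perturbation of an exact intertwiner $W$ for this automorphism. (If $U$ is antiunitary, compose first with a conjugation.) Both $W^*W$ and $WW^*$ lie in $\N'$ and are $\equiv E_3$, so $W$ is unitary or antiunitary. Let $\alpha_U$ be the linear Jordan *-automorphism of $\N$ given by $X\mapsto WXW^{-1}$ on self-adjoint elements. Then $\tau\circ\alpha_U=\alpha_U\circ\tau$. By \eqref{sim}, for each projection $P\in\N$, $\theta(P)$ is unitarily equivalent in $\N$ to some $\alpha_U(P)$. In particular $\theta$ is injective and maps the center into itself.

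We claim that $\tau(\theta(P))=\theta(\tau(P))$. Suppose first that $\tau(P)=cE$, with a scalar $c>0$ and a central projection $E$. Then $\tau(\theta(P))=cE'$ for a central projection $E'\le\theta(E)$. The kernel of $X\mapsto\theta(X)(E_3-E')$ is a weak*-closed ideal containing $P$, so it contains $E$. Hence $E'=\theta(E)$. Every projection is an orthogonal sum of projections of this kind, and the claim follows by normality.

The center has a generator $h$ with $G_k/(k+1)<hG_k\le G_k/k$ on each $G_k$. Choose $P$ with $\tau(P)=h$, and then $U$ with $\theta(P)\sim\alpha_U(P)$. Taking traces we get $\theta(h)=\alpha_U(h)$, so $\theta=\alpha_U$ on the center. Thus $\alpha_U^{-1}\theta$ preserves $\tau$, and $\theta$ is onto by Lemma \ref{cohopf}. If we write $\theta(XY)-\theta(X)\theta(Y)=\theta(D)$, then $T_3D\equiv\theta(D)T_3\equiv0$, so $D=0$. Hence $\theta$ is a *-automorphism.

By (JPP), $T_3\equiv W$ for some $W$ with $\theta(X)W=WX$. As $T_3^*T_3\equiv E_3$ and $W^*W\in\N'$, $W$ is an isometry. Lemma \ref{isometry} gives an isometry $V$ with $\theta^{-1}(X)V=VX$. Then $VW$ is an isometry in the finite algebra $\N'$, so it is unitary. Therefore $V$ and $W$ are unitary, and \eqref{aim} follows.
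\end{proof}

\begin{proposition}\label{onto}
Assume {\rm(i)--(iv)}. Every approximately local surjective isometry of $\A$ is surjective. If $\M$ is atomic, every approximately local Jordan automorphism of $\A$ is a Jordan automorphism.
\end{proposition}

\begin{proof}
We must show that such a map $\Phi$ is bijective. In the first case $\Phi(I)$ is unitary, and we may multiply by its inverse to make $\Phi$ unital. Closures of orbits of a group are invariant under the group, so $\Phi^2$ is approximately local too. Passing to $\Phi^2$ if necessary, we may assume that no transposition occurs in Lemma \ref{compact}. Now \eqref{aim} holds for all $j$, so $Q=I-TS$ has finite rank. It is enough to prove that $Q=0$. For then $\Phi(A)=TAT^{-1}$, and the range of $\Phi$ contains $\C(\H)$ and is mapped onto $\pi(\A)$ by $\pi$.

Write $E_3$ as a sum of $1+\rank Q$ equivalent projections. One of them lies in the ideal $\ker\rho$, so $\rho(E_3)=0$. As $\rho(E_2)=0$, we get $\rho(E_1)=\rho(I)=Q$. Thus the range $\K$ of $\Phi(E_1)=TE_1S+Q$ is the direct sum of $TE_1\H$ and $Q\H$. The composition
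\[
E_1\H\xrightarrow{\ T\ }\K\xrightarrow{\ E_1\ }E_1\H
\]
is $T_1$, which has index $0$. Hence the second arrow is Fredholm of index $\rank Q$.

By \eqref{sim}, $\Phi(E_1)=RE_1R^{-1}$, where $R=R_0U$ with $R_0\in\A$ invertible and $U\in\G$. So $R$ maps $E_1\H$ onto $\K$, and $E_1RE_1$ is Fredholm of index $\rank Q$ on $E_1\H$. If it is conjugate-linear, compose it with a conjugation preserving each $F_d\H$. The resulting linear operator commutes with $\D$ modulo compact operators, by Lemma \ref{center}. By (JPP) it is a compact perturbation of a direct sum of square matrices, so its index is $0$. Thus $Q=0$.
\end{proof}

We turn to necessity. The second example below adapts those of \cite[Theorem 5]{BaMo} and \cite[Section 3]{Mol2}.

\begin{lemma}\label{fail}
If {\rm(i)} or {\rm(ii)} fails, then $\A$ has a nonsurjective approximately local *-automorphism.
\end{lemma}

\begin{proof}
If (i) fails, $\M'$ contains a nonunitary isometry $V$. By the Wold decomposition, $V$ is a strong limit of unitaries $U_n\in\M'$. For $X\in\M$ and $K\in\C(\H)$ we have $U_n(X+K)U_n^*\to X+VKV^*$ in norm. The limit map is not onto, because its range commutes with $VV^*$.

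If (ii) fails, then $\H=\H_0\oplus\K\oplus\K\oplus\cdots$ and $\M=\M_0\oplus\ell_\infty(\NN,\N)$, where $\N$ is a factor on a finite dimensional space $\K$. Let $A_j$ be the compression of $A\in\A$ to the $j$th copy of $\K$, and let $\chi(A)\in\N$ be the limit of $A_j$ along a fixed free ultrafilter. Let $V$ fix $\H_0$ and shift the copies forward. Put $\Phi(A)=VAV^*+\chi(A)$, with $\chi(A)$ placed on the first copy. Again the range commutes with $VV^*$.

Given $X\in\M$ and $n\in\NN$, choose $n<j_1<j_2<\cdots$ with $\|X_{j_l}-\chi(X)\|<1/n$. Let $U_n$ fix $\H_0$ and permute the copies by $j_1\mapsto1$, $j_{l+1}\mapsto j_l+1$, and $j\mapsto j+1$ otherwise. Then $U_n\in\G$, $\|U_nXU_n^*-\Phi(X)\|\le2/n$, and $U_n\to V$ strongly. So $U_n(X+K)U_n^*\to\Phi(X+K)$ for every compact $K$.
\end{proof}

\begin{lemma}\label{build}
Let $E$ be a central projection with $E\M\cap\C(\H)=0$. Let $\theta$ be a nonsurjective unital *-endomorphism of $E\M$, and let $V$ be an isometry on $E\H$ with $\theta(X)V=VX$. Suppose that for any finitely many projections $P_j\in E\M$ there is a unitary $U$ on $E\H$, normalizing $E\M$, with $UP_jU^*\sim\theta(P_j)$ for all $j$. Then the isometry group of $\A$ is topologically nonreflexive.
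\end{lemma}

\begin{proof}
Extend $\theta$, $V$ and the unitaries $U$ by the identity on the complementary summand. Then $\Phi(X+K)=\theta(X)+VKV^*$ is a well defined unital *-endomorphism of $\A$. It preserves finite ranks, and it is not onto because $\theta$ is not.

Let $P\in\A$ be a projection, and choose a projection $P'\in\M$ with $P'\equiv P$. The polar decomposition of $P'P$, which has closed range, shows that $P-F\sim P'-F'$ in $\A$ for some finite rank subprojections $F,F'$. Equivalence in $\A$ is preserved when projections of the same finite rank are added to, or removed from, both sides. So $UP'U^*\sim\theta(P')$ implies $UPU^*\sim\Phi(P)$. Consequently, for any finitely many projections $P\in\A$ there is one *-automorphism $\alpha$ with $\alpha(P)\sim\Phi(P)$ for all of them.

Let $A=W|A|\in\A$, where $|A|$ has finite spectrum. Choose such an $\alpha$ for $I-WW^*$ and the spectral projections of $|A|$. Composing with an inner *-automorphism, we may assume that $\alpha(|A|)=\Phi(|A|)$. The partial isometry $\Phi(W)\alpha(W)^*$ extends to a unitary $U_0\in\A$, since $\alpha(I-WW^*)\sim\Phi(I-WW^*)$. Then $\Phi(A)=U_0\alpha(A)$. Such elements $A$ are dense and all the maps are contractive, so $\Phi$ is an approximately local surjective isometry.
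\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Sufficiency is Proposition \ref{onto}, and (i), (ii) are necessary by Lemma \ref{fail}. Assume (i). An endomorphism violating (iv) is injective, fixes the center and preserves $\tau$. So Lemma \ref{isometry} allows us to apply Lemma \ref{build} to it, with $U=I$.

If (iii) fails, some summand of $\M$ is spatially $L^\infty[0,1]\mathbin{\bar\ot}\B(\K)\ot I$ on $L^2[0,1]\ot\K\ot\K'$. Let $\varphi(s)=2s \bmod 1$, $\theta(X)=X\circ\varphi$ and $Vf=f\circ\varphi$. Given finitely many projections $P_j$, partition $[0,1]$ into countably many measurable sets $\Omega_l$ on which all the functions $s\mapsto\rank P_j(s)$ are constant. Since $\varphi$ preserves measure, there is an invertible measure preserving transformation $\omega$ with $\omega^{-1}(\Omega_l)=\varphi^{-1}(\Omega_l)$ up to null sets. Let $Uf=f\circ\omega$. Then $UP_jU^*$ and $\theta(P_j)$ have the same rank function, so they are equivalent. Lemma \ref{build} applies again.
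\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C3}]
By Lemma \ref{fail}, (i) and (ii) are necessary for all the groups, whether or not $\M$ is finite. If they hold, Proposition \ref{onto} settles the case of Jordan automorphisms. For the other two groups it remains to exclude that $\Phi$ is an antiautomorphism.

Let $e_1,e_2,e_3$ be orthonormal and $X=e_2\ot e_1+2e_3\ot e_2$. An approximately local *-automorphism satisfies $\|\Phi(X)^2\Phi(X)^*\|=\|X^2X^*\|=2$. For a *-antiautomorphism this norm is $\|X^*X^2\|=4$.

If $\M$ is not finite, it contains a nonunitary isometry $W$, and we argue as in \cite{Mol2}. The image of $W$ under an antiautomorphism is right invertible, whereas its images under automorphisms are not, and the right invertible elements form an open set.

The corollary follows because $\B(\{\H_i\})$ is atomic with abelian commutant, and is finite exactly when all the blocks are finite dimensional.
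\end{proof}

In the remaining proofs $\A$ is an arbitrary standard $C^*$-algebra. Testing a map on operators with small commutant is a familiar device for 2-local maps \cite{Sem}. Here we need commutants which are small only modulo the compact operators.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\Phi$ be a local automorphism, and write $\Phi(K)=TK^\natural S$ on $\C(\H)$, with $ST=I$. Let $D$ be the Donoghue shift, $De_n=2^{-n}e_{n+1}$ for an orthonormal basis $(e_n)_{n\ge0}$. It is compact and injective, so $\Phi(D)$ is injective. Hence $S$ is injective and $S=T^{-1}$. As $D^{tr}$ is not injective, no transposition occurs.

Let $A\in\A$ and $B=T^{-1}\Phi(A)T$. Then $B+x\ot y$ is similar to $A+x\ot y$ for all $x,y$. We use an argument from \cite{JaSo}. For large $\lambda$, the spectrum of $A+x\ot y$ contains $\lambda$ if and only if $\la(\lambda-A)^{-1}x,y\ra=1$, and likewise for $B$. By homogeneity the resolvents coincide, so $B=A$. Thus $\Phi(A)=TAT^{-1}$ on $\A$.

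There is an invertible $R$ with $R\A R^{-1}=\A$ and $RDR^{-1}=TDT^{-1}$. So $X=R^{-1}T$ commutes with $D$. If $Xe_0=\sum_kc_ke_k$, induction gives $Xe_n=\sum_kc_k2^{-nk}e_{n+k}$, whence
\[
\sum_{n\ge0}\|(X-c_0I)e_n\|^2=\sum_{k\ge1}|c_k|^2\sum_{n\ge0}4^{-nk}<\infty .
\]
Therefore $X$ and $X^{-1}$ lie in $\mathbb CI+\C(\H)$, and $X\A X^{-1}=\A$. It follows that $T\A T^{-1}=\A$, so $\Phi$ is an automorphism.

Now let $\Phi$ be a local surjective isometry. It sends an injective compact operator with dense range to another such operator. So $T,S$ in Lemma \ref{compact} are unitary, and the range of $\Phi$ contains $\C(\H)$. Put $\Theta(X)=TX^\natural S$ for $X\in\B(\H)$. For unit vectors $x,y$ and $t\to\infty$,
\[
(X+t\,x\ot y)^*(X+t\,x\ot y)=(ty+X^*x)\ot(ty+X^*x)+O(1),
\]
so $\|X+t\,x\ot y\|-t\to\operatorname{Re}\la Xy,x\ra$. Since $\Theta^{-1}\Phi$ is isometric and fixes the compact operators, we conclude that $\Phi=\Theta$ on $\A$.

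Let $B\in\A$ be self-adjoint. By the Weyl--von Neumann theorem $B\equiv B_0$, with $B_0$ diagonal in some orthonormal basis $(e_n)$. Put $K=\sum_n2^{-n}e_n\ot e_n$. Choose a surjective isometry $\Lambda$ of $\A$ which agrees with $\Phi$ at $\Theta^{-1}(K)$, and extend it to $\B(\H)$ by the formula of Proposition \ref{forms}. Then $\Gamma=\Theta\Lambda^{-1}$ fixes $K$. It has the form $\Gamma(X)=UX^\natural V$ with unitaries $U,V$, where a transposition may be taken in the basis $(e_n)$. From $UKV=K$ we get $UK^2U^*=K^2$. So $U$ is diagonal, and then $V=U^*$. Hence $\Gamma(B_0)=B_0$, and
\[
\Phi(\Lambda^{-1}(B))=\Gamma(B)\equiv B .
\]
Thus $B$ is in the range of $\Phi$, and $\Phi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\rho$ be a unital *-representation of $\A+\mathbb CI$ on a nonzero separable Hilbert space $\K$ which vanishes on $\C(\H)$. By Voiculescu's theorem \cite{Voi} there are unitaries $U_n:\H\to\H\oplus\K$ such that, for each $A\in\A$, the operators $U_nAU_n^*-A\oplus\rho(A)$ are compact and tend to $0$ in norm. Then
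\[
U_n\A U_n^*=\{A\oplus\rho(A):A\in\A\}+\C(\H\oplus\K)
\]
does not depend on $n$. So the unitaries $U_1^*U_n$ implement *-automorphisms of $\A$. These converge pointwise to $A\mapsto U_1^*(A\oplus\rho(A))U_1$. The range of this map is reducible, so it is not $\A$.
\end{proof}

\section{Remarks and Open Problems}

The separability of $\H$ is essential in Theorem \ref{T4}. On a nonseparable space, any nonunitary isometry $V$ gives a nonsurjective local *-automorphism $K\mapsto VKV^*$ of the compact operators.

We return to the case left out of Corollary \ref{C3}. Every complex matrix is similar to its transpose, and what matters is whether this holds approximately with bounds independent of the size:
\begin{itemize}
\item[(T)] \emph{For every $\eps>0$ there is $C$ such that each square matrix $X$ with $\|X\|\le1$ admits an invertible $R$ with $\|R\|\,\|R^{-1}\|\le C$ and $\|RXR^{-1}-X^{tr}\|\le\eps$.}
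\end{itemize}

\begin{proposition}
Suppose that the numbers $d_i=\dim\H_i$ are finite and tend to infinity. The automorphism group of $\A=\C(\H)+\B(\{\H_i\})$ is topologically reflexive if and only if {\rm(T)} is false.
\end{proposition}

\begin{proof}
Take a basis adapted to the blocks, so that the transposition is an antiautomorphism of $\A$. Any two antiautomorphisms differ by an automorphism. So by Theorem \ref{T2} the group is nonreflexive exactly when the transposition is an approximately local automorphism.

Assume (T), and let $A\in\A$ be a contraction. Given $\eps$, there is a contraction $A'$ within $\eps/(C+1)$ of $A$ which is block diagonal once finitely many blocks have been merged. Apply (T) to each block of $A'$, with similarities of norm $1$. Their direct sum $R$ is invertible in $\A$, and $\|RAR^{-1}-A^{tr}\|\le2\eps$.

Conversely, suppose that (T) fails for some $\eps$, and let $X_k$ be a counterexample for $C=k$. Choose $k(d)\to\infty$ so slowly that, for large $i$, the matrix $A_i=X_{k(d_i)}\oplus3I$ of size $d_i$ makes sense. Let $A=\bigoplus_iA_i$, with zeros in the remaining blocks. Suppose that $R$ normalizes $\A$ and $\|RAR^{-1}-A^{tr}\|<\eta$.

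As in Lemma \ref{jordan}, $R=U|R|$ with $U\in\G$, and all $|R|^t$ normalize $\A$. By continuity in $t$ they fix the central projections of $\pi(\A)$, so $|R|\in\A$ by (JPP). The proof of Lemma \ref{center} works with any smaller constant in place of $1/10$, so $\|U^{-1}Z_jU-Z_{\sigma(j)}\|\to0$, where $d_{\sigma(j)}=d_j$. Hence $\|Z_jR-RZ_{\sigma(j)}\|\to0$. Since $A_{\sigma(j)}=A_j$ as matrices, for large $j$ the matrices $R_j=Z_jRZ_{\sigma(j)}$ have bounded condition numbers and satisfy $\|R_jA_jR_j^{-1}-A_j^{tr}\|<\eta$.

The resolvent of $A_j^{tr}$ has norm at most $1$ on the circle $|z|=2$. So for small $\eta$ the Riesz idempotents of these two matrices for the disc $|z|<2$ are conjugate by a matrix $I+O(\eta)$, with an absolute constant. Correcting $R_j$ by this matrix and restricting to the first summand, we get similarities with bounded condition numbers that carry $X_{k(d_j)}$ to within $O(\eta)$ of its transpose. For small $\eta$ this contradicts the choice of the $X_k$. So $A^{tr}$ is not in the closure of the orbit of $A$.
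\end{proof}

For matrices of a fixed size, (T) follows from compactness. We have not been able to decide it in general.

\begin{problem}
Is {\rm(T)} true?
\end{problem}

The construction in Lemma \ref{build} uses multiplication by unitaries, which is not available for automorphisms. This leads to our last question.

\begin{problem}
For which nonatomic $\M$ is the automorphism group of $\C(\H)+\M$ topologically reflexive? In particular, what happens for $L^\infty[0,1]\mathbin{\bar\ot}\B(\ell_2)$ on $L^2[0,1]\ot\ell_2$, and for the hyperfinite $\mathrm{II}_1$ factor in standard form?
\end{problem}

\end{document}
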